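\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{\vspace{-0.7cm}A short proof of the tower-type bounds for Zimin words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zimin words are the patterns given by $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. Let $f(n,q)$ be the first length at which no word on $q$ letters avoids $Z_n$. Conlon, Fox and Sudakov showed that, for fixed $n\geq 3$, $f(n,q)$ is at least a tower of $q$'s of height $n-1$ with top entry $q-o(q)$. We prove this by a one-page counting argument, which also makes the $o(q)$ term independent of $n$. The same argument applies to binary words, where it shows that $f(n,2)$ exceeds a tower of twos of height $n-1$, improving on the previous height of $n-3$.
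\end{abstract}

\section{Introduction}

Once a Ramsey-type theorem has shown that some configuration appears in every sufficiently large structure, one would like to know how large is large enough. This paper concerns that question for words.

A {\it pattern} is a string of variables, and a {\it copy} of a pattern is any word obtained from it by substituting a nonempty word for each variable. A word {\it contains} the pattern if one of its subwords, that is, one of its blocks of consecutive letters, is such a copy. Otherwise, it {\it avoids} the pattern. Some patterns can be avoided forever: Thue~\cite{T06} showed that three letters suffice for $xx$. Others are {\it unavoidable}, meaning that over each finite alphabet only finitely many words avoid them. These were classified by Bean, Ehrenfeucht and McNulty~\cite{BEM79} and by Zimin~\cite{Z82}, who showed that they are exactly the patterns contained in one of the {\it Zimin words}
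\[Z_1=x_1,\qquad Z_{n+1}=Z_nx_{n+1}Z_n.\]

Write $f(n,q)$ for the least $N$ such that no word of length $N$ on $q$ letters avoids $Z_n$. To describe its growth, define towers with base $q$ by $T_1(x)=x$ and $T_{k+1}(x)=q^{T_k(x)}$. Pigeonhole arguments of Cooper and Rorabaugh~\cite{CR14} and Rytter and Shur~\cite{RS15} give $f(n,q)\leq T_{n-1}(q)$ for $n\geq 3$ and $q\geq 35$ (see~\cite[Theorem 2.1]{CFS19}). The main theorem of Conlon, Fox and Sudakov~\cite[Theorem 1.1]{CFS19} is a matching lower bound for each fixed $n$. We give a short proof of their theorem, in a stronger form where $n$ need not be fixed.

\begin{theorem}\label{thm:main}
For all sufficiently large $q$ and all $n\geq 3$,
\[f(n,q)\geq T_{n-1}(q-o(q)),\]
where the $o(q)$ term is $O(q\log\log q/\log q)$ and is independent of $n$.
\end{theorem}

There are two proofs for fixed $n$ in~\cite{CFS19}. Both apply the Lov\'asz local lemma to a word assembled from random permutations of parts of the alphabet, a model designed to keep equal letters $q-o(q)$ apart. The first uses the asymmetric local lemma to control repetitions on $n-2$ different scales. The second treats $n=3$ and then steps up, adding two letters to the alphabet at each step.

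We keep the aim of the first proof, which is to find a word where, for each $k$, all copies of $Z_k$ are long. However, we find it by showing directly that the number of such words grows by a fixed factor with each additional letter. This way of counting is due to Rosenfeld~\cite{R20}, who used it for nonrepetitive colourings and who points out that, for words, it is almost the same as the power series method used by Bell and Goh~\cite{BG07}. Our observation is that it is accurate enough to treat single letters in the same way as all the larger scales. The random model, the local lemma and the stepping-up construction then all become unnecessary. Another precursor is Beck's theorem~\cite{B84} that there is an infinite binary word in which long equal subwords are exponentially far apart (see Rosenfeld and Shen~\cite{RS25} for a recent treatment). That theorem says nothing about short subwords, which are the ones that determine the top of the tower.

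Our argument also covers the binary alphabet, which previously needed separate constructions. Let $t_1=2$ and $t_{k+1}=2^{t_k}$. Conlon, Fox and Sudakov~\cite[Theorem 1.2]{CFS19} proved that $f(n,2)\geq t_{n-4}$ through a more intricate version of stepping up, while Carayol and G\"oller~\cite{CG17} independently obtained $f(n,2)\geq t_{n-3}$ by encoding Stockmeyer's higher-order counters in binary. A second choice of parameters in our count gives $t_{n-2}$ at once, and one further estimate gives the following.

\begin{theorem}\label{thm:binary}
For all $n\geq 2$, $f(n,2)>t_{n-1}$.
\end{theorem}

This height is best possible for every $n\geq 4$, since Gruznov's recent computation of $f(4,2)$~\cite{G26} implies that $f(n,2)<t_n$ in this range.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:count} and Theorem~\ref{thm:binary} in Section~\ref{sec:binary}. Neither proof relies on any outside result. We close with some remarks on the sharpness of the two bounds. All logarithms are to base $2$ unless another base is shown, and $|w|$ is the length of the word $w$.

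\section{Counting good words}\label{sec:count}

We need only two facts about Zimin words, both immediate from the definition. A copy of $Z_{k+1}$ has the form $XYX$, where $X$ is a copy of $Z_k$, and a copy of $Z_k$ has length at least $2^k-1$. The parameter $m$ in the next lemma will be equal to $1$ until we turn to binary words.

\begin{lemma}\label{lem:count}
Let $1\leq m\leq n$ and let $\ell_m,\dots,\ell_n$ be positive integers with $\ell_m\leq 2^m-1$. If there is a real number $b>0$ such that
\begin{equation}\label{eq:cond}
b+\sum_{k=m}^{n-1}\ell_{k+1}\,b^{1-\ell_k}\leq q,
\end{equation}
then $f(n,q)\geq \ell_n$.
\end{lemma}

\begin{proof}
For $m\leq k\leq n$, call a copy of $Z_k$ {\it short} if its length is less than $\ell_k$. Call a word {\it good} if none of its subwords is a short copy of any of $Z_m,\dots,Z_n$. Let $g_N$ be the number of good words of length $N$ on $q$ letters, so that $g_0=1$ and $g_N=0$ for $N<0$. We will show that
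\[g_N\geq b\,g_{N-1}\qquad\text{for all }N\geq 1.\]
This suffices, since there is then a good word of length $\ell_n-1$ and such a word avoids $Z_n$.

We use induction on $N$. The induction hypothesis gives
\begin{equation}\label{eq:back}
g_{N-\ell}\leq b^{1-\ell}g_{N-1}\qquad\text{for all }\ell\geq 1.
\end{equation}
There are $qg_{N-1}$ words of length $N$ whose first $N-1$ letters form a good word. Suppose that one of them, $w$, is not good. Then $w$ ends in a short copy. As $Z_m$ has no short copies, this is a short copy $XYX$ of $Z_{k+1}$ for some $m\leq k<n$, where $X$ is a copy of $Z_k$. The first $X$ lies within the first $N-1$ letters of $w$, so $|X|\geq \ell_k$. Hence, the last $\ell_k$ letters of $w$ repeat the block $d=|XY|$ places to their left, and that block lies within the first $N-\ell_k$ letters.

It follows that $w$ is determined by $k$, the positive integer $d<\ell_{k+1}$ and its first $N-\ell_k$ letters, which form a good word. Therefore, by~\eqref{eq:back} and~\eqref{eq:cond},
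\[g_N\geq qg_{N-1}-\sum_{k=m}^{n-1}\ell_{k+1}\,g_{N-\ell_k}
\geq\Big(q-\sum_{k=m}^{n-1}\ell_{k+1}\,b^{1-\ell_k}\Big)g_{N-1}\geq b\,g_{N-1},\]
which completes the induction.
\end{proof}

When $\ell_1=1$, the term $k=1$ in~\eqref{eq:cond} is exactly $\ell_2$, with no constant factor lost. This is what lets us take $\ell_2=q-o(q)$ without imposing any structure on our words.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=\lceil q/\log q\rceil$ and suppose that $q$ is large enough that $q>4a$ and $a^2\geq 2q$. Take $m=1$, $b=2a$ and
\[\ell_1=1,\qquad \ell_2=q-4a,\qquad \ell_{k+1}=a^{\ell_k}\quad\text{for }k\geq 2.\]
Since $\ell_2,\ell_3,\dots$ are distinct positive integers, the left-hand side of~\eqref{eq:cond} is
\[2a+(q-4a)+2a\sum_{k=2}^{n-1}2^{-\ell_k}\leq q.\]
Thus, $f(n,q)\geq\ell_n$ by Lemma~\ref{lem:count}.

It remains to change the base of the tower from $a$ to $q$. Define $x$ by $\ell_3=2q^x=2T_2(x)$. Then $x$ does not depend on $n$ and
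\[x=(q-4a)\log_q a-\log_q 2=q-O\left(\frac{q\log\log q}{\log q}\right).\]
As $a^{2y}\geq(2q)^y\geq 2q^y$ for $y\geq 1$, induction on $k$ gives $\ell_k\geq 2T_{k-1}(x)$ for all $k\geq 3$. In particular, $f(n,q)\geq T_{n-1}(x)$.
\end{proof}

\section{Binary words}\label{sec:binary}

We begin with the bound that comes straight from Lemma~\ref{lem:count}, which already implies the binary bounds in~\cite{CFS19} and~\cite{CG17}. Note that $t_3=16$ and $t_4=2^{16}$.

\begin{theorem}\label{thm:easy}
For all $n\geq 3$, $f(n,2)\geq t_{n-2}$.
\end{theorem}

\begin{proof}
For $n\leq 4$, the trivial bound $f(n,2)\geq 2^n-1$ is enough. For $n\geq 5$, apply Lemma~\ref{lem:count} with $m=5$, $b=\sqrt3$ and $\ell_k=2t_{k-2}-1$, so that $\ell_5=2^5-1$. Writing $t=t_{k-2}$, we have $\ell_{k+1}b^{1-\ell_k}\leq 2\cdot2^t\cdot 3^{1-t}=6(2/3)^t$. The left-hand side of~\eqref{eq:cond} is therefore at most
\[\sqrt3+6\sum_{t\geq16}(2/3)^t=\sqrt3+18(2/3)^{16}<\sqrt3+18\cdot 5^{-4}<2,\]
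so $f(n,2)\geq\ell_n\geq t_{n-2}$.
\end{proof}

To gain one more level, we take $m=4$ and allow $\ell_4$ to be somewhat larger than $2^4-1$. There are then short copies of $Z_4$, but few enough that we can count them directly, much as in the first moment argument of~\cite{CR14}.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The bound $f(n,2)\geq 2^n-1$ deals with $n\leq 3$, so let $n\geq 4$. We run the proof of Lemma~\ref{lem:count} with $q=2$, $m=4$, $b=1.9$ and $\ell_k=\frac32t_{k-1}+1$, so that $\ell_4=25$ and $\ell_5=98305$.

The hypothesis $\ell_m\leq 2^m-1$ was used only to rule out that $w$ ends in a short copy of $Z_m$. If $c_L$ is the number of binary copies of $Z_4$ of length $L$, then, by~\eqref{eq:back}, the number of $w$ ending in this way is at most
\[\sum_{L=15}^{24}c_L\,g_{N-L}\leq g_{N-1}\sum_{L=15}^{24}c_L\,b^{1-L}.\]
The conclusion $f(n,2)\geq \ell_n>t_{n-1}$ therefore still holds, provided that
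\begin{equation}\label{eq:cond2}
b+\sum_{L=15}^{24}c_L\,b^{1-L}+\sum_{k=4}^{n-1}\ell_{k+1}\,b^{1-\ell_k}\leq 2.
\end{equation}

The variables $x_1,x_2,x_3,x_4$ appear $8,4,2,1$ times in $Z_4$, respectively. So if, in a copy of length $L$, the words replacing $x_1,x_2,x_3$ have lengths $h,i,j$, then the four substituted words have total length $L-7h-3i-j$. Hence,
\[c_L\leq\sum_{h,i,j\geq1}2^{L-7h-3i-j}=\frac{2^L}{127\cdot 7}=\frac{2^L}{889}.\]
Since $(2/b)^3<7/6$, we have $(2/b)^{24}<(7/6)^8<3.5$. The first sum in~\eqref{eq:cond2} is thus at most $10\cdot1.9\cdot3.5/889<0.075$. In the second sum, the term $k=4$ is
\[98305\,b^{-24}<98305\cdot 3.5\cdot 2^{-24}<0.021.\]
For $k\geq5$, writing $t=t_{k-1}\geq 2^{16}$ and using $b^{3/2}>2.5$, we see that the $k$th term is at most $2\cdot 2^t\cdot 2.5^{-t}=2(0.8)^t$. These terms add up to at most $10(0.8)^{2^{16}}<0.001$. As $1.9+0.075+0.021+0.001<2$, this verifies~\eqref{eq:cond2}.
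\end{proof}

\section{Concluding remarks}

{\bf The height of the binary tower.}
To see that Theorem~\ref{thm:binary} has the right height, we recall the pigeonhole argument of Cooper and Rorabaugh~\cite{CR14}. Let $n\geq 4$ and $F=f(n,2)$. If a binary word consists of $2^F+1$ blocks of length $F$ separated by single letters, then two of the blocks are equal. They contain the same copy of $Z_n$, so the word contains $Z_{n+1}$. Therefore,
\[2f(n+1,2)\leq 2(F+1)(2^F+1)\leq 2^{2F},\]
and so $2f(n,2)\leq t_n$ implies $2f(n+1,2)\leq t_{n+1}$. In a recent preprint, Gruznov~\cite{G26} gives a computer-assisted proof that $f(4,2)=18615$, which is less than $t_4/2$. His result and Theorem~\ref{thm:binary} together yield
\[t_{n-1}<f(n,2)<t_n\qquad\text{for all }n\geq 4.\]
Unlike the construction in~\cite{CG17}, our proof does not exhibit explicit words.

\vspace{3mm}
\noindent
{\bf The top of the tower.}
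By different methods, Conlon, Fox and Sudakov~\cite[Theorem 1.3]{CFS19} also showed that $f(3,q)=\Theta(2^qq!)$. We do not recover this finer estimate for $n=3$. It corresponds to a top entry of $q-\Theta(q/\log q)$, which suggests that the factor $\log\log q$ in Theorem~\ref{thm:main} may be unnecessary.

\begin{question}
Is there an absolute constant $C$ such that $f(n,q)\geq T_{n-1}(q-Cq/\log q)$ for all sufficiently large $q$ and all $n\geq 3$?
\end{question}

\end{document}
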